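\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathbf{p}}
\DeclareMathOperator{\smin}{smin}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The leading term of the vanishing viscosity error]{The leading term of the vanishing viscosity error for convex Hamilton-Jacobi equations:\\ shocks and caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
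We describe the vanishing viscosity error $u_\eps-u$ at every point, for Hamilton-Jacobi equations with smooth data and a uniformly convex Hamiltonian, in any dimension. If the point is not conjugate, then $(u_\eps-u)/\eps$ converges, even on a shock. At a conjugate point the error has exact order $\eps|\log\eps|$, and we express the sharp constant through the singularity of the action. For analytic data this constant is a limit. It follows that the logarithm appears whenever $u$ fails to be smooth, and that small noise selects the optimal trajectories that maximize the constant. The proofs combine barriers with real semialgebraic geometry and need no Hopf-Cole formula.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the pointwise behavior, as $\eps\to0$, of the periodic solution of
\begin{equation}\label{visc}
\begin{cases}
-\partial_t u_\eps-\eps\Delta u_\eps+H(x,t,Du_\eps)=0&\text{ in }Q_T:=\T^n\times(0,T),\\
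u_\eps(x,T)=u_T(x)&\text{ in }\T^n,
\end{cases}
\end{equation}
and with its distance from the viscosity solution of
\begin{equation}\label{inv}
\begin{cases}
-\partial_t u+H(x,t,Du)=0&\text{ in }Q_T,\\
u(x,T)=u_T(x)&\text{ in }\T^n.
\end{cases}
\end{equation}
Both $H$ and $u_T$ are of class $C^\infty$. A source term is included by taking $H(p)-f(x,t)$ as Hamiltonian.\\

The worst-case size of the error is well understood. For general $H$ it is $\OO(\sqrt\eps)$ \cite{Fle64,CL84,Eva10}. If $H$ is uniformly convex in $p$, then $u_\eps-u\le C\eps$ \cite{Lio82}, and the error is $\OO(\eps)$ in $L^1$ \cite{LT01}. The two-sided estimate
\begin{equation}\label{global}
-C\eps|\log\eps|\le u_\eps-u\le C\eps
\end{equation}
is due to Cirant and Goffi \cite{CG25} and to Chaintron and Daudin \cite{CD25a,CD25b}, after the one-dimensional quadratic case in \cite{QSTY24}. Examples with quadratic $H$ show that the logarithm cannot be dropped. See \cite{LTY26} for the analogous results in quadratic homogenization.

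Much less is known about the error at a given point. Fleming \cite{Fle71} and Fleming and Souganidis \cite{FS86} expanded $u_\eps$ in powers of $\eps$ in the regions where $u$ is smooth. On the singular set there are two classical tools. For $H=\frac12|p|^2-f$ the equation can be linearized, and the question becomes one about Laplace integrals \cite{AGV88}, as for heat kernels at the cut locus \cite{Mol75,BBN12}. In dimension one, matched expansions describe isolated shocks and their generic formation \cite{GX92,Ili92,ChG23}. We know of no result covering the singular set for a general convex $H$ in several dimensions. Chaintron and Daudin ask how the logarithm and its prefactor are related to the singularities of $Du$ \cite[Section 1.4]{CD25b}, and the set of points of linear convergence is discussed in \cite[Remark 3.3]{CG25}.\\

Our aim is to answer these questions at every point. We assume that, for some $0<\theta\le\Theta$,
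\begin{equation}\label{H}\tag{H}
\theta\mathbb I_n\le D^2_{pp}H\le\Theta\mathbb I_n,\qquad D_xH,\ D^2_{(x,p)}H,\ D^3_{(x,p)}H\ \text{ are bounded.}
\end{equation}
Whenever $Du_\eps$ is bounded uniformly in $\eps$, the requirements at infinity can be met by the usual modification of $H$ for large $|p|$. Let $L(x,t,v)=\sup_p\{-v\cdot p-H(x,t,p)\}$. Given $(\bar x,\tau)\in\T^n\times[0,T)$, let $(X,P)(t;p)$ be the characteristic
\[
\dot X=-D_pH(X,t,P),\quad \dot P=D_xH(X,t,P),\qquad (X,P)(\tau)=(\bar x,p),
\]
and let
\[
J(p)=J_{\bar x,\tau}(p)=\int_\tau^TL(X,t,\dot X)\dd t+u_T(X(T))
\]
be its cost. The function $J$ is smooth and coercive, and $u(\bar x,\tau)=\min J$. The point $(\bar x,\tau)$ is \emph{conjugate} if $D^2J$ is singular at some minimizer.

The first result, Theorem \ref{main1}, states that
\begin{equation}\label{res1}
\lim_{\eps\to0}\frac{(u_\eps-u)(\bar x,\tau)}{\eps}\quad\text{exists and is finite if $(\bar x,\tau)$ is not conjugate.}
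\end{equation}
Any number of shocks may meet at such a point, and we identify the whole viscous layer around it.

The main result is Theorem \ref{main2}. At a conjugate point,
\begin{equation}\label{res2}
\frac1{2\Theta}\le\liminf_{\eps\to0}\frac{(u-u_\eps)(\bar x,\tau)}{\eps|\log\eps|}\le\limsup_{\eps\to0}\frac{(u-u_\eps)(\bar x,\tau)}{\eps|\log\eps|}=\kappa(\bar x,\tau),
\end{equation}
and \emph{the limit exists if the data are analytic}. The number $\kappa$ depends only on $J$ and $D^2_{pp}H$. To find it, one fits into $\{J\le\min J+h\}$ a curved box with sides $h^{\alpha_1},\dots,h^{\alpha_n}$, $0\le\alpha_i\le\frac12$, whose edges are almost parallel to vectors $e_1,\dots,e_n$ that are orthonormal for $D^2_{pp}H$. Then
\begin{equation}\label{rough}
\kappa=\sup\sum_{i=1}^n(1-2\alpha_i)|e_i|^2,
\end{equation}
where $|\cdot|$ is the Euclidean norm. The precise definition is \eqref{kappa}. For $H=\frac12|p|^2-f$ only the volume of the box matters, and we recover the exponent given by Laplace's method. In general its orientation matters too. For instance, at a generic point of shock formation
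\[
u_\eps-u\sim-\frac{|e|^2}{2\,D^2_{pp}H\,e\cdot e}\;\eps|\log\eps|,\qquad \ker D^2J=\R e.
\]

Two consequences are drawn in Section \ref{sec5}. First, \eqref{global} is sharp for \emph{every} smooth problem whose solution develops a singularity (Corollary \ref{corsup}). Second, the optimally controlled diffusion selects, as $\eps\to0$, the optimal trajectories that maximize a local version of $\kappa$ (Theorem \ref{main3}). A whole circle of optimal trajectories may thus collapse to two of them, which does not happen in the isotropic case.\\

The method is outlined in the next section. Several of its ingredients are borrowed. Exponential averaging of subsolutions goes back to the Hopf-Cole transform, and it was used by Dupuis and Wang \cite{DW07} in importance sampling. Measuring sublevel sets by curved boxes is in the spirit of Fefferman and Phong \cite{Fef83}. We construct the boxes from Kurdyka's cell decomposition \cite{Kur92,KP06}, and we pass from smooth functions to polynomials as Yomdin does in \cite{Yom87}.

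\section{Preliminaries and method of proof}

Functions on $\T^n$ are viewed as periodic functions on $\R^n$. Fix $(\bar x,\tau)$. After translating time and adding a constant to $u_T$, we assume in all proofs that
\[
\tau=0,\qquad u(\bar x,0)=\min J=0.
\]
We write
\[
\M=\{J=0\},\qquad A(p)=D^2_{pp}H(\bar x,0,p),\qquad \N_\eps[w]=-\partial_tw-\eps\Delta w+H(x,t,Dw).
\]
The constants $c,C>0$ depend only on the data and on a positive lower bound for $T-\tau$.

Here is the heuristic behind \eqref{rough}. The error is roughly $\eps$ times the integral of $\Delta u$ along the optimal trajectories, cf.\ \cite[Section 2]{CG25}. If $J$ is flat along some $A$-orthonormal vectors $e_i$, the corresponding characteristics focus at $(\bar x,0)$, and $D^2u\approx-t^{-1}\sum e_i\otimes e_i$. At time $t$ the noise blurs momenta on the scale $\sqrt{\eps/t}$. A direction in which the flat set has length $r_i$ is therefore felt for $t\ge\eps/r_i^2$, and it contributes $-\eps|e_i|^2\log(r_i^2/\eps)$.

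We make this rigorous for a single curved box. In coordinates adapted to the box, the equation splits to leading order into $n$ one-dimensional equations. Each of them is linearized by its own Hopf-Cole transform, and this yields barriers. We then cover a sublevel set of $J$ by $\eps^{-o(1)}$ boxes and show that gluing $N$ subsolutions costs only $\OO(\eps\log N)$.\\

We use the following standard facts \cite{Lio82,CS04}. For $\eps\in[0,1]$, with $u_0=u$,
\begin{equation}\label{basic}
|Du_\eps|+|\partial_tu_\eps|\le C,\qquad D^2u_\eps\le C\mathbb I_n.
\end{equation}
Differentiating $u_\eps$ along a Lipschitz curve $\gamma$ and using \eqref{basic}, we get
\begin{equation}\label{subopt}
u_\eps(\gamma(0),0)\le\int_0^tL(\gamma,s,\dot\gamma)\dd s+u_\eps(\gamma(t),t)+C\eps t.
\end{equation}
This gives the upper bound in \eqref{global}. The second derivatives of $L$ in $(x,v)$ are bounded. Optimal trajectories are the characteristics with $p\in\M$, and each such $p$ is a supergradient of $u(\cdot,0)$ at $\bar x$. We often use that
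\begin{equation}\label{glaeser}
|q|^2\le2\Lambda\phi(y)\quad\text{if $\phi\ge0$, $D^2\phi\le\Lambda\mathbb I_n$ in $\R^n$, and $q$ is a supergradient of $\phi$ at $y$.}
\end{equation}

Applying \eqref{glaeser} to the cost of $X(t)+ty/T$ as a function of $y$, we find
\[
|Du_T(X(T))-P(T)|^2\le CJ(p).
\]
Since $DJ=X_p^\top(Du_T(X)-P)|_{t=T}$, on $\M$ we have
\begin{equation}\label{hess}
P(T)=Du_T(X(T)),\qquad D^2J=X_p^\top\big(D^2u_T\,X_p-P_p\big)\big|_{t=T}.
\end{equation}
Here $X_p(T)$ is invertible. Indeed, if $X_p(T)\xi=0$ with $\xi\neq0$, then $P_p(T)\xi\ne0$, and the inequality above fails at $p+s\xi$ for small $s$. So our notion of conjugate point is the classical one of Jacobi. We recall from \cite[Sections 6.3--6.4]{CS04} that if a point is not conjugate and has a unique optimal trajectory, then $u$ is smooth near that trajectory. We also recall that an optimal trajectory is the only one from each of its later points.

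For finitely many functions $w_j$ and $\mu>0$, let $\smin_\mu w_j=-\mu\log\sum_je^{-w_j/\mu}$.

\begin{lemma}\label{soft}
Let $w_1,\dots,w_N$ be smooth, $w=\smin_\mu w_j$ and $\pi_j=e^{(w-w_j)/\mu}$. Then $\sum\pi_j=1$, $\min w_j-\mu\log N\le w\le\min w_j$, and
\[
\N_\eps[w]\le\sum_j\pi_j\N_\eps[w_j]-\Big(\frac\theta2-\frac\eps\mu\Big)\sum_j\pi_j|Dw_j-Dw|^2.
\]
\end{lemma}

\begin{proof}
The first derivatives of $w$ are the $\pi$-averages of those of the $w_j$, while
\[
\Delta w=\sum\pi_j\Delta w_j-\mu^{-1}\sum\pi_j|Dw_j-Dw|^2.
\]
By \eqref{H}, $H(x,t,Dw)\le\sum\pi_jH(x,t,Dw_j)-\frac\theta2\sum\pi_j|Dw_j-Dw|^2$.
\end{proof}

Let $S(x,t)$ be the least action $\int_0^tL$ of a curve in $\R^n$ joining $(\bar x,0)$ to $(x,t)$. By dynamic programming,
\[
\Psi:=u+S\ge0,\qquad \min\Psi(\cdot,T)=0.
\]

\begin{lemma}\label{crude}
We have $D^2S(\cdot,t)\le (C/t)\mathbb I_n$. There is $C_0$ such that $-S+C_0\eps\log t$ is a viscosity subsolution of $\N_\eps=0$. For $\eps\le t\le T$,
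\begin{align}
\min(u_\eps+S)(\cdot,t)&\ge-C_0\eps\log(T/t),\label{crude1}\\
u_\eps(\bar x,0)&\ge\min(u_\eps+S)(\cdot,t)-C_0\eps\log(t/\eps)-C\eps.\label{crude2}
\end{align}
\end{lemma}

\begin{proof}
The semiconcavity follows by adding $sy/t$ to an optimal curve. Let a smooth $\varphi$ touch $-S$ from above at $(x,t)$. Then $-\Delta\varphi\le C_0/t$ there. Moreover $S(x+sv,t+s)\le S(x,t)+sL(x,t,v)+o(s)$ for every $v$, which gives $-\partial_t\varphi+H(x,t,D\varphi)\le0$. This proves the subsolution property.

Since $S\to+\infty$ as $|x|\to\infty$, comparison with $u_\eps$ shows that $\min(u_\eps+S)(\cdot,t)-C_0\eps\log t$ is nonincreasing in $t$. Both inequalities follow, because $u_\eps(\bar x,0)\ge(u_\eps+S)(\bar x,\eps)-C\eps$.
\end{proof}

These constants do not depend on the base point, so Lemma \ref{crude} contains the lower bound in \eqref{global}. The next lemma provides coordinates for short times.

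\begin{lemma}\label{coord}
There is $t_*\in(0,T)$ such that $X(t;\cdot)$ is a diffeomorphism of $\R^n$ for $0<t\le t_*$. Let $\pp(\cdot,t)$ be its inverse. For these times $S$ is smooth, $\N_0[-S]=0$, and
\begin{equation}\label{c1}
-\partial_t\pp+D\pp\,D_pH(x,t,-DS)=0,\qquad t|D\pp|+t^2|D^2\pp|+t|D^2S|\le C.
\end{equation}
As long as $\pp$ stays in a bounded set,
\begin{equation}\label{c2}
|x-\bar x|+|DS+\pp|+|tD\pp+A(\pp)^{-1}|+|tD^2S-A(\pp)^{-1}|=\OO(t).
\end{equation}
Finally $\Psi\le J(\pp)$, and $J(\pp)\le C_t\Psi$ where $\Psi\le1$, with $C_t$ depending on $t$.
\end{lemma}

\begin{proof}
By \eqref{H} and the variational equations, uniformly in $p$,
\[
P_p=\mathbb I_n+\OO(t),\qquad X_p=-\int_0^tD^2_{pp}H(X,s,P)\dd s+\OO(t^2),\qquad X_{pp}=\OO(t).
\]
For small $t$ the map $-X(t;\cdot)$ is thus strongly monotone, hence a diffeomorphism. Minimizers for $S$ are characteristics, so they are unique, and $DS=-P(t;\pp)$. This gives \eqref{c1} and \eqref{c2}.

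Put $q=P(t;\pp(x,t))$. Then $J(\pp)=S(x,t)+J_{x,t}(q)\ge\Psi(x,t)$. If $q_*$ minimizes $J_{x,t}$, then $q_*-q$ is a supergradient of $\Psi(\cdot,t)$ at $x$. By \eqref{glaeser}, $|q_*-q|^2\le C\Psi/t$. Taylor's formula at the minimum point $q_*$ yields $J_{x,t}(q)\le u(x,t)+C_t\Psi$ where $\Psi\le1$.
\end{proof}

\section{Rate of convergence away from conjugate points}

If $(\bar x,\tau)$ is not conjugate, then $J$ has finitely many minimizers $p_1,\dots,p_N$. Each of them carries a plane wave
\[
\ell_j(y,s)=p_j\cdot y+sH(\bar x,\tau,p_j)+c_j,\qquad c_j=\int_\tau^T\Delta u(X(t;p_j),t)\dd t.
\]
On the scale $\eps$, the function $u_\eps$ is a nonlinear superposition of these waves. The case $N=1$ is contained in \cite{Fle71,FS86}.

\begin{thm}\label{main1}
Assume \eqref{H}, and let $(\bar x,\tau)$ be not conjugate. There is exactly one Lipschitz solution $U$ of
\begin{equation}\label{inner}
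-\partial_sU-\Delta U+H(\bar x,\tau,DU)=0,\qquad \smin_{2/\theta}\ell_j\le U\le\min_j\ell_j\quad\text{in }\R^n\times[0,\infty).
\end{equation}
As $\eps\to0$,
\[
\frac{u_\eps(\bar x+\eps y,\tau+\eps s)-u(\bar x,\tau)}{\eps}\longrightarrow U(y,s)\quad\text{locally uniformly.}
\]
In particular, the limit in \eqref{res1} is $U(0,0)$.
\end{thm}

\begin{proof}
\textit{Step 1 (One trajectory).} By \eqref{hess}, the endpoints $y_j=X(T;p_j)$ are distinct in $\T^n$. Take smooth bumps $\beta_j\ge0$ with disjoint supports and $\beta_j(y_j)>0$. Let $u^j_\eps$ and $u^j$ be the solutions with terminal datum $u_T+\sum_{i\ne j}\beta_i$. For this datum $p_j$ is the only minimizer at $(\bar x,0)$, and it is nondegenerate. So $u^j$ is smooth in a closed tube of optimal characteristics around $X(\cdot;p_j)$. It agrees with $u$ near $(X(t;p_j),t)$ for every $t>0$.

In the tube let $\mathcal L=-\partial_t+D_pH(x,t,Du^j)\cdot D$, and solve $\mathcal Lv=\Delta u^j$ with $v(\cdot,T)=0$. Then $v(\bar x,0)=c_j$. Let $\zeta\ge0$ be smooth and constant along characteristics, equal to $0$ near $X(\cdot;p_j)$ and to $1$ on the lateral boundary. With $\varrho=C\eps|\log\eps|$ we have
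\[
\N_\eps[u^j+\eps v\pm\varrho\zeta]=\OO(\varrho^2).
\]
By \eqref{global}, these two functions enclose $u^j_\eps$ on the parabolic boundary of the tube. Hence $u^j_\eps=u^j+\eps v+\OO(\varrho^2)$ near $(\bar x,0)$, and $u_\eps^j(\bar x+\eps y,\eps s)/\eps\to\ell_j(y,s)$ locally uniformly.

\smallskip
\textit{Step 2 (Compactness).} The minimum of the $N$ terminal data is $u_T$. By comparison and Lemma \ref{soft},
\[
\smin_{2\eps/\theta}u^j_\eps\le u_\eps\le\min_ju^j_\eps .
\]
The functions $u_\eps(\bar x+\eps y,\eps s)/\eps$ are equi-Lipschitz by \eqref{basic}. Each of their limit points is a viscosity, hence classical, solution of \eqref{inner}.

\smallskip
\textit{Step 3 (Uniqueness).} Let $\ell=\min\ell_j$ and $m=\smin_{4/\theta}\ell_j\le\smin_{2/\theta}\ell_j$, with weights $\pi_j$. Since the $p_j$ are distinct and $\max\pi_j\ge1/N$,
\[
\sum\pi_j|p_j-Dm|^2\ge c(1-\max\pi_j),\qquad \ell-m=-\tfrac4\theta\log\max\pi_j\le C(1-\max\pi_j).
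\]
Here $c,C$ may depend on the $p_j$. Lemma \ref{soft} then gives $-\partial_sm-\Delta m+H(\bar x,0,Dm)\le-c(\ell-m)$.

Let $U,U'$ solve \eqref{inner} and let $\eta\in(0,1)$. The function $v=(1-\eta)U'+\eta m-U$ is bounded, and $v\le\ell-m$. By convexity,
\[
-\partial_sv-\Delta v+D_pH(\bar x,0,DU)\cdot Dv\le-c\eta(\ell-m)\le-c\eta v.
\]
Thus $\sup v(\cdot,s)\le e^{-c\eta(s'-s)}\sup v^+(\cdot,s')$ for $s'>s$. Letting $s'\to\infty$ and then $\eta\to0$, we obtain $U'\le U$. By symmetry $U'=U$.
\end{proof}

\section{Rate of convergence at conjugate points}

We first define $\kappa$, keeping the normalization $\min J=0$. For $r\in[0,\infty)^n$ let $I_r=\prod_i[-r_i,r_i]$. A \emph{$\delta$-box} is a triple $\B=(\psi,E,r)$, made of a map $\psi:\R^n\to\R^n$, a matrix $E$ with columns $e_1,\dots,e_n$, and $r\in[0,\delta]^n$, such that
\[
E^\top A(\psi(0))E=\mathbb I_n,\qquad \Lip(\psi-E)\le\delta.
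\]
Its center is $\psi(0)$. In inclusions and coverings, $\B$ stands for the set $\psi(I_r)$. Note that $1/\Theta\le|e_i|^2\le1/\theta$, and that $\psi$ is a bi-Lipschitz homeomorphism of $\R^n$ if $\delta$ is small. We set
\[
\sigma_h(\B)=\sum_{i=1}^n|e_i|^2\log\Big(1+\frac{r_i^2}{h}\Big),\qquad
\Gamma_\delta(h)=\sup\big\{\sigma_h(\B):\ \B\subset\{J\le h\}\text{ is a $\delta$-box}\big\},
\]
and
\begin{equation}\label{kappa}
\kappa(\bar x,\tau)=\lim_{\delta\to0}\ \limsup_{h\to0}\frac{\Gamma_\delta(h)}{|\log h|}.
\end{equation}
The limit in $\delta$ is monotone.

For $p_0\in\M$, define $\kappa_{\rm loc}(p_0)$ in the same way, using only boxes centered within distance $\delta$ of $p_0$. This function is upper semicontinuous by construction. The centers of boxes in $\{J\le h\}$ accumulate, as $h\to0$, only on the compact set $\M$. Hence
\begin{equation}\label{max}
\kappa(\bar x,\tau)=\max_{\M}\kappa_{\rm loc}.
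\end{equation}

\begin{thm}\label{main2}
Assume \eqref{H}. At every $(\bar x,\tau)\in\T^n\times[0,T)$,
\begin{equation}\label{formula}
\limsup_{\eps\to0}\frac{u(\bar x,\tau)-u_\eps(\bar x,\tau)}{\eps|\log\eps|}=\kappa(\bar x,\tau).
\end{equation}
If $(\bar x,\tau)$ is conjugate, the corresponding lower limit is at least $1/(2\Theta)$. If $H$ and $u_T$ are real analytic, the upper limit in \eqref{formula} is a limit.
\end{thm}

The proof occupies the rest of the section. From now on $\delta$ is small, and $\eps$ is small depending on $\delta$. Constants depend on $\delta$ only when written $C_\delta$, and never on the boxes. We put
\[
t_0=\delta,\qquad t_1=\eps|\log\eps|^2.
\]
To a $\delta$-box centered in $\{J\le1\}$, with all $r_i\ge\sqrt\eps$, we associate for $t\in[t_1,t_0]$
\[
d(x,t)=\dist\big(\psi^{-1}(\pp(x,t)),I_r\big),\qquad \Sigma(t)=\sum_i|e_i|^2\log\frac{\min\{r_i^2,\eps/t\}}{\eps}.
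\]
Then
\begin{equation}\label{Sigma}
0\le\Sigma\le C|\log\eps|,\qquad \Sigma(t_0)\le C_\delta,\qquad|\Sigma(t_1)-\sigma_\eps(\B)|\le C\log|\log\eps|.
\end{equation}

\begin{lemma}\label{barrier}
Fix a sufficiently large $K$, independent of $\delta$, and let $\lambda^\pm=1\pm K\delta$. For every box as above there are smooth functions $V^\pm$ on $\R^n\times[t_1,t_0]$ such that
\begin{gather}
\lambda^\pm(1-\delta)\frac t2d^2-C\eps\le V^\pm+\lambda^\pm\eps\Sigma(t)\le C(td^2+\eps),\label{b1}\\
\pm\N_\eps[-S+V^\pm]\ge-C\delta\eps/t\quad\text{where }d\le\delta,\label{b2}\\
|\N_\eps[-S+V^\pm]|\le Cd^2\quad\text{where }d\ge\delta.\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
\textit{Step 1 (The model solution).} Put $\gamma_i=|e_i|^2$ and
\[
W(z,\vartheta)=-\sum_{i=1}^n2\gamma_i\log\Big(\frac1{\sqrt\eps}\int_{-r_i}^{r_i}e^{-(z_i-s)^2/(4\gamma_i\vartheta)}\dd s\Big).
\]
Each integral is $\sqrt\vartheta$ times a solution of $\partial_\vartheta=\gamma_i\partial^2_{z_i}$. Therefore
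\begin{equation}\label{model}
W_\vartheta+\frac12|DW|^2-\sum_i\gamma_iW_{z_iz_i}+\frac1\vartheta\sum_i\gamma_i=0.
\end{equation}
We have $\vartheta W_{z_i}=z_i-\bar s_i$, where $\bar s_i\in[-r_i,r_i]$ is the mean of $s$ under the normalized integrand. This mean increases with $z_i$. Moreover $W$ is convex in $z$, since convolution preserves log-concavity. So $D^2W$ is diagonal, and
\begin{equation}\label{Wder}
0\le W_{z_iz_i}\le1/\vartheta,\qquad\vartheta|DW|\le|z|+|r|.
\end{equation}

Let $s_i^*$ be the projection of $z_i$ on $[-r_i,r_i]$. We bound each integral from above using $(z_i-s)^2\ge(z_i-s_i^*)^2+(s-s_i^*)^2$. We bound it from below by restricting to an interval of length $\min\{r_i,\sqrt\vartheta\}$ that contains $s_i^*$. For $\vartheta=\eps/t$ this gives
\begin{equation}\label{Wsize}
\frac{\dist(z,I_r)^2}{2\vartheta}-C\le W(z,\vartheta)+\Sigma(t)\le C\Big(1+\frac{\dist(z,I_r)^2}{\vartheta}\Big).
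\end{equation}

\smallskip
\textit{Step 2 (Straightening the box).} Let $Z(\cdot,\vartheta)$ be the convolution of $\psi^{-1}$ with an even mollifier at scale $\sqrt\vartheta$. Since $\Lip(\psi^{-1}-E^{-1})\le C\delta$,
\begin{equation}\label{Z}
|Z-\psi^{-1}|\le C\delta\sqrt\vartheta,\qquad|D_pZ-E^{-1}|\le C\delta,\qquad|D^2_pZ|+|Z_\vartheta|\le C\delta/\sqrt\vartheta.
\end{equation}
For $\lambda\in[\frac12,\frac32]$ define
\[
\vartheta=\eps/t,\qquad z(x,t)=Z(\pp(x,t),\vartheta),\qquad V=\lambda\eps W(z,\vartheta),
\]
and let $V^\pm$ correspond to $\lambda=\lambda^\pm$. Note that $\vartheta\le|\log\eps|^{-2}\le\delta^2$. Estimate \eqref{b1} follows from \eqref{Wsize} and $|\dist(z,I_r)-d|\le C\delta\sqrt\vartheta$.

\smallskip
\textit{Step 3 (The residual).} Expand $H$ around $-DS$ and use Lemma \ref{coord}. We obtain
\begin{equation}\label{resid}
\N_\eps[-S+V]=\lambda\vartheta^2(W_\vartheta+DW\cdot Z_\vartheta)+\tfrac12\tilde A\,DV\cdot DV-\eps\Delta V+\eps\Delta S,
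\end{equation}
where $\tilde A=2\int_0^1(1-s)D^2_{pp}H(x,t,-DS+sDV)\dd s$. Furthermore
\[
DV=\lambda\eps\sum_iW_{z_i}Dz_i,\qquad\Delta V=\lambda\eps\sum_i\big(W_{z_iz_i}|Dz_i|^2+W_{z_i}\Delta z_i\big).
\]
By \eqref{c1}, \eqref{Z} and $\sqrt\vartheta\le\delta$, we have everywhere
\[
|Dz_i|\le C/t,\qquad|\Delta z_i|\le\frac{C\delta}{t^2\sqrt\vartheta}.
\]
With \eqref{model} and \eqref{Wder}, this bounds \eqref{resid} by $C(\vartheta^2|DW|^2+\vartheta)\le C(d^2+\delta^2)$ in absolute value. This proves \eqref{b3}.

Now let $d\le\delta$. Then $\pp=\psi(0)+\OO(\delta)$ and $DV=\OO(\delta)$. Write $A=A(\psi(0))$, so that $A^{-1}=EE^\top$. By \eqref{c2} and \eqref{Z},
\[
\tilde A=A+\OO(\delta),\qquad tDz_i=-e_i+\OO(\delta),\qquad t\Delta S=\sum_i\gamma_i+\OO(\delta).
\]
Insert these into \eqref{resid}, and use $E^\top AE=\mathbb I_n$ and $2|DW|/\sqrt\vartheta\le|DW|^2+1/\vartheta$. We get
\begin{align*}
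\vartheta^{-2}\N_\eps[-S+V]&=\lambda W_\vartheta+\frac{\lambda^2}2|DW|^2-\lambda\sum_i\gamma_iW_{z_iz_i}+\frac1\vartheta\sum_i\gamma_i+\OO(\delta)\Big(|DW|^2+\frac1\vartheta\Big)\\
&=\frac{\lambda(\lambda-1)}2|DW|^2+\frac{1-\lambda}\vartheta\sum_i\gamma_i+\OO(\delta)\Big(|DW|^2+\frac1\vartheta\Big),
\end{align*}
uniformly in $\lambda\in[\frac12,\frac32]$. For $\lambda=1\pm K\delta$ with $K$ large, the first term dominates $\OO(\delta)|DW|^2$, and \eqref{b2} follows.
\end{proof}

A box inside a sublevel set gives an upper bound for $u_\eps$.

\begin{prop}\label{upper}
If $\B\subset\{J\le\eps\}$ is a $\delta$-box, then
\[
u_\eps(\bar x,0)\le-\eps\sigma_\eps(\B)+C\delta\eps|\log\eps|.
\]
\end{prop}

\begin{proof}
Replace $r_i$ by $\max\{r_i,\sqrt\eps\}$. Since $\sqrt J$ is locally Lipschitz, the new box lies in $\{J\le C\eps\}$. Let $\Omega=\{t_1\le t\le t_0,\ d\le\delta\}$. We claim that, with $C_1$ independent of $K$,
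\begin{equation}\label{apriori}
u_\eps+S\le(1+C_1\delta)\frac t2d^2+C_\delta\eps\quad\text{in }\Omega.
\end{equation}

Take $(x,t)\in\Omega$ and $z=\psi^{-1}(\pp(x,t))$. Let $z'$ be the projection of $z$ on $I_r$, and $y=X(t;\psi(z'))$. With $A=A(\psi(0))$, Lemma \ref{coord} gives
\[
\Psi(y,t)\le C\eps,\qquad x-y=-tAE(z-z')+\OO(\delta td).
\]
By \eqref{glaeser}, the supergradients of $\Psi(\cdot,t)$ at $y$ have size at most $C\sqrt{\eps/t}$. Near the segment $[y,x]$ we have $D^2\Psi\le t^{-1}(A^{-1}+C\delta\,\mathbb I_n)$, by \eqref{basic} and \eqref{c2}. Therefore
\[
\Psi(x,t)\le C\eps+C\sqrt{\eps t}\,d+(1+C\delta)\frac t2d^2.
\]
Young's inequality and $u_\eps\le u+C\eps$ give \eqref{apriori}.

Choose $K$ so large that $\lambda^+(1-\delta)\ge1+(C_1+1)\delta$. For suitable constants, \eqref{b2} shows that
\[
\overline w=-S+V^++C\delta\eps\log(t_0/t)+C_\delta\eps
\]
is a supersolution in $\Omega$. We compare it with $u_\eps$ on the parabolic boundary, using \eqref{b1}, \eqref{Sigma} and \eqref{apriori}. At $t=t_0$ we have $\overline w\ge u_\eps$, because $\Sigma(t_0)\le C_\delta$. On $\{d=\delta\}$ the same holds, because $\delta^3t/2\ge\delta^3\eps|\log\eps|^2/2$ exceeds $\lambda^+\eps\Sigma$.

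Hence $u_\eps\le\overline w$ in $\Omega$. At $x_1=X(t_1;\psi(0))$, where $d=0$, this reads
\[
(u_\eps+S)(x_1,t_1)\le-\eps\sigma_\eps(\B)+C\delta\eps|\log\eps|.
\]
We conclude by \eqref{subopt}, applied along $X(\cdot;\psi(0))$.
\end{proof}

A covering of a sublevel set by few boxes gives a lower bound.

\begin{prop}\label{lower}
Let $h=\eps|\log\eps|^2$. Suppose that $\{J\le h\}$ is covered by $\delta$-boxes $\B_1,\dots,\B_N$ centered in $\{J\le1\}$, with $N\le\eps^{-\delta}$. Then
\[
u_\eps(\bar x,0)\ge-\eps\max_j\sigma_\eps(\B_j)-C\delta\eps|\log\eps|.
\]
\end{prop}

\begin{proof}
We may assume that all $r_i\ge\sqrt\eps$, since this changes $\sigma_\eps$ by $\OO(1)$. Let $d_j,V_j^-$ be associated with $\B_j$. On $\R^n\times[t_1,t_0]$ put
\[
w_0=-S+C_0\eps\log(t/\eps),\qquad w_j=-S+V_j^-\quad(j\ge1),\qquad w=\smin_{2\eps/\theta}(w_0,\dots,w_N).
\]

\smallskip
\textit{Step 1 (The equation).} By Lemma \ref{crude}, $\N_\eps[w_0]\le0$. Where $d_j\le\delta$ we use \eqref{b2}. Where $d_j\ge\delta$, \eqref{b1} and $t\ge t_1$ give
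\[
w_j-w_0\ge\tfrac18td_j^2-C\eps|\log\eps|\ge\tfrac1{16}td_j^2.
\]
There, by \eqref{b3},
\[
\pi_j\N_\eps[w_j]\le Cd_j^2e^{-\theta td_j^2/(32\eps)}\le C\frac\eps t\,e^{-c\delta^2|\log\eps|^2}\le\frac{\delta\eps}{Nt}.
\]
Lemma \ref{soft} now yields $\N_\eps[w]\le C\delta\eps/t$.

\smallskip
\textit{Step 2 (The condition at $t_0$).} We show that $w\le u_\eps+C_\delta\eps$ at $t=t_0$. Let $C$ be the constant in \eqref{global}. If $\Psi(x,t_0)\ge(C+C_0)\eps|\log\eps|$, then $u_\eps\ge w_0\ge w$ at $(x,t_0)$.

Otherwise Lemma \ref{coord} gives $J(\pp(x,t_0))\le C_\delta\eps|\log\eps|\le h$. So $d_j(x,t_0)=0$ for some $j$, and $w+S\le V^-_j\le C\eps$ by \eqref{b1}. On the other hand, $u_\eps+S\ge-C_\delta\eps$ by \eqref{crude1}.

\smallskip
\textit{Step 3 (Comparison).} Since $w\le w_0\to-\infty$ as $|x|\to\infty$, the maximum principle gives
\[
u_\eps\ge w-C\delta\eps\log(t_0/t)-C_\delta\eps.
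\]
At $t=t_1$ we have $w_0+S\ge0$. Using \eqref{b1} and \eqref{Sigma},
\[
\min(u_\eps+S)(\cdot,t_1)\ge-\eps\max_j\sigma_\eps(\B_j)-\frac{2\eps}\theta\log(N+1)-C\delta\eps|\log\eps|.
\]
It remains to apply \eqref{crude2} at $t_1$, which costs $\OO(\eps\log|\log\eps|)$.
\end{proof}

The two propositions match if a sublevel set can be covered by few boxes that essentially lie inside it. To construct such boxes we use Kurdyka's decomposition into L-regular cells \cite{Kur92}, in the version with parameters of \cite[Section 1]{KP06}. We need the following part of it.

\smallskip
\emph{A semialgebraic family $(G_a)$ of bounded subsets of $\R^n$ is a finite union of semialgebraic families of the following kind. In suitable orthonormal coordinates, independent of $a$, each nonempty member is a band $\{(y,s):y\in G'_a,\ f_-(y)<s<f_+(y)\}$, or the graph of a function $f_-=f_+$ over $G'_a$. Here $G'_a$ is a $C^1$ submanifold of $\R^{n-1}$, and $f_\pm$ are $C^1$ and Lipschitz on $G_a'$, with a Lipschitz constant depending only on $n$.}

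\begin{lemma}\label{cells}
Let $(G_a)$ be a semialgebraic family of subsets of a fixed ball of $\R^n$, and let $\delta>0$. There is a semialgebraic family of triples $(\varphi,M,r)$, with
\[
\varphi:I_r\to\R^n,\qquad\Lip(\varphi-M)\le\delta,\qquad|M|+|M^{-1}|\le K_n,
\]
that has the following property. For every $a$ and $\eta\in(0,\frac12)$, one can choose at most $C_\delta|\log\eta|^n$ triples whose images lie in $G_a$ and together are $\eta$-dense in $G_a$. The constant $K_n$ depends only on $n$, while $C_\delta$ also depends on the family $(G_a)$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. It suffices to obtain the conclusion with dimensional multiples of $\delta$ and $\eta$, and to treat one family of bands or graphs.

Let $\ell_\pm$ range over a finite $\delta$-net of a ball that contains the tangential gradients $\nabla f_\pm$. Cover $G'_a$ by the sets on which $|\nabla f_\pm-\ell_\pm|\le\delta$ and
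\[
\text{either}\quad f_+-f_-\le\eta,\qquad\text{or}\quad b<f_+-f_-\le2b\ \text{ for a given }b\in\{\eta,2\eta,4\eta,\dots\}.
\]
At most $C_\delta|\log\eta|$ of these sets are nonempty. They belong to finitely many semialgebraic families, with $(a,\eta,b)$ as parameters, so the induction hypothesis applies to them.

Let $(\varphi',M',r')$ be a resulting triple. The map $\varphi'$ sends segments to Lipschitz curves in the manifold $G'_a$ along which $|\nabla f_\pm-\ell_\pm|\le\delta$. Hence $f_\pm\circ\varphi'-\ell_\pm\cdot M'z'$ is $C\delta$-Lipschitz on $I_{r'}$. In the first case above we take $r_n=0$ and
\[
\varphi(z',z_n)=\big(\varphi'(z'),\tfrac12(f_-+f_+)(\varphi'(z'))+z_n\big).
\]
In the second case we take $r_n=\frac b2-\frac\eta4$ and the two maps
\[
\varphi(z',z_n)=\big(\varphi'(z'),f_\pm(\varphi'(z'))\mp(\tfrac b2+\tfrac\eta4)+z_n\big).
\]
The corresponding matrices are $\left(\begin{smallmatrix}M'&0\\\ell^\top M'&1\end{smallmatrix}\right)$, with $\ell=\frac12(\ell_-+\ell_+)$ or $\ell=\ell_\pm$. They and their inverses are bounded in terms of $n$.

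The images lie in $G_a$, and they are $\eta$-dense in each fibre over $\varphi'(I_{r'})$. As $f_\pm$ are Lipschitz, their union is $C\eta$-dense in $G_a$. All the maps constructed depend semialgebraically on the parameters.
\end{proof}

A triple $(\varphi,M,r)$ with small sides is turned into a box by the following \emph{normalization}. Relabel the variables so that $r_1\ge\dots\ge r_n$. Write $M=ER$ by the Gram-Schmidt process for the scalar product $A(\varphi(0))$. The matrices $R^{\pm1}$ are bounded and upper triangular, so $I_{r/C}\subset RI_r\subset I_{Cr}$. Let $\psi=\varphi\circ R^{-1}$, and extend $\psi-E$ to $\R^n$ without increasing its Lipschitz constant. Then $(\psi,E,r/C)$ is a $C\delta$-box contained in $\varphi(I_r)$. Enlarging each $r_i/C$ to $C(r_i+\eta)$ gives a set that contains the $\eta$-neighborhood of $\varphi(I_r)$.

\begin{proof}[Proof of Theorem \ref{main2}]
\textit{Step 1 (Covering a sublevel set).} Let $h=\eps|\log\eps|^2$ and fix an integer $k>2n/\delta$. Cover a fixed ball containing $\{J\le1\}$ by $Ch^{-n/k}$ cubes of side $h^{1/k}$. On each cube, $J$ differs by at most $h$ from its Taylor polynomial $\Pi$ of degree $k$. So, inside the cube,
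\[
\{J\le h\}\subset\{\Pi\le2h\}\subset\{J\le3h\}.
\]
The sets $\{\Pi\le2h\}\cap\text{cube}$ all belong to a single semialgebraic family. Its parameters are the level, the cube and the coefficients of $\Pi$.

Apply Lemma \ref{cells} to this family, with $\delta/C$ in place of $\delta$ and $\eta=h$, and normalize the triples. We obtain
\[
N\le C_\delta h^{-n/k}|\log h|^n\le\eps^{-\delta}
\]
$\delta$-boxes $\B_j\subset\{J\le3h\}$, with sides $\OO(h^{1/k})$, whose enlargements $\B_j'$ cover $\{J\le h\}$. The $\B_j'$ are again $\delta$-boxes, and
\[
\sigma_\eps(\B'_j)\le\sigma_{3h}(\B_j)+C\log|\log\eps|.
\]

\smallskip
\textit{Step 2 (The upper limit).} Propositions \ref{upper} and \ref{lower} now give
\begin{equation}\label{sandwich}
\Gamma_\delta(\eps)-C\delta|\log\eps|\le\frac{(u-u_\eps)(\bar x,0)}{\eps}\le\Gamma_\delta(3\eps|\log\eps|^2)+C\delta|\log\eps|.
\end{equation}
Divide by $|\log\eps|$, let $\eps\to0$, and then let $\delta\to0$. This proves \eqref{formula}.

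\smallskip
\textit{Step 3 (The lower limit).} Let $p_0\in\M$ and $D^2J(p_0)e_1=0$, with $A(p_0)e_1\cdot e_1=1$. Since $J\ge0$, we have $J(p_0+se_1)=\OO(s^4)$. Complete $e_1$ to an $A(p_0)$-orthonormal basis. The affine box with $r=(ch^{1/4},0,\dots,0)$ lies in $\{J\le h\}$ for all small $h$. Hence $\Gamma_\delta(h)\ge\frac1{2\Theta}|\log h|-C$, and \eqref{sandwich} gives the bound on the lower limit.

\smallskip
\textit{Step 4 (Analytic data).} Define $\Gamma'_\delta(h)$ like $\Gamma_\delta(h)$, but allow only the normalizations of triples in the semialgebraic family used in Step 1. If there is no such box, set $\Gamma'_\delta(h)=0$. Then \eqref{sandwich} still holds with $\Gamma'_\delta$ in place of $\Gamma_\delta$.

Now $J$ and $A$ are analytic, and only their restrictions to a compact ball are involved. The sets $\psi(I_r)$, the frames $E$ and the sides $r$ of the allowed boxes therefore form a family definable in $\R_{\rm an}$. The extension of $\psi$ outside $I_r$ plays no role here. Consequently $h\mapsto\Gamma'_\delta(h)/|\log h|$ is a bounded function definable in $\R_{\rm an,exp}$. This structure is o-minimal \cite{DMM94}, so the function is monotone near $0$ and has a limit.

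By \eqref{sandwich}, the upper and lower limits of the quotient in \eqref{formula} differ by at most $C\delta$. Since $\delta$ is arbitrary, they are equal.
\end{proof}

\begin{rem}[Comparison with Laplace's method]
Let
\[
\nu=\liminf_{h\to0}\frac{\log|\{J\le h\}|}{\log h},
\]
which for analytic $J$ is its real log canonical threshold. A box in $\{J\le h\}$, once thickened by $\sqrt h$, lies in $\{J\le Ch\}$ and has volume comparable to $\prod_i(r_i+\sqrt h)$. Together with the covering of Step 1, this gives
\[
\frac{n-2\nu}{\Theta}\le\kappa\le\frac{n-2\nu}{\theta}.
\]
For $H=\frac12|p|^2-f$ we recover the exponent $\kappa=n-2\nu$ of the Laplace integral.
\end{rem}

\section{Explicit rates and selection of optimal trajectories}\label{sec5}

We start with the uniform norm, where only two behaviors are possible.

\begin{cor}\label{corsup}
Assume \eqref{H}. If $u$ is smooth on $\T^n\times[0,T]$, then $\|u_\eps-u\|_{L^\infty(Q_T)}\le C\eps$. Otherwise
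\[
\liminf_{\eps\to0}\frac{\|u_\eps-u\|_{L^\infty(Q_T)}}{\eps|\log\eps|}\ge\frac1{2\Theta}.
\]
For analytic data this quotient has a finite limit.
\end{cor}

\begin{proof}
The first claim follows from the maximum principle.

Let $Y(t;y)$ be the characteristic with position $y$ and momentum $Du_T(y)$ at time $T$. If $Y(s;\cdot)$ is a local diffeomorphism of $\T^n$ for all $s\in[t,T]$, then these maps have degree one and are diffeomorphisms. In that case $u$ is smooth on $\T^n\times[t,T]$, and all these characteristics are optimal there.

So if $u$ is not smooth, there is a largest $\tau\in[0,T)$ at which $D_yY(\tau;y)$ is singular for some $y$. By continuity $Y(\cdot;y)$ is optimal on $[\tau,T]$. It carries a nontrivial Jacobi field that vanishes at $\tau$ and satisfies the linearized terminal condition. By \eqref{hess}, the point $(Y(\tau;y),\tau)$ is conjugate, and Theorem \ref{main2} applies.

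For the last claim, choose $t'>0$ such that $u$ is smooth for $t\ge T-t'$. The error is $\OO(\eps)$ there. On $\T^n\times[0,T-t']$, estimate \eqref{sandwich} is uniform in $(\bar x,\tau)$. The supremum of $\Gamma'_\delta(h)$ over these points is still definable, so Step 4 can be repeated.
\end{proof}

For the most common singularities, $\kappa$ is given by linear algebra.

\begin{prop}\label{explicit}
Let $p_0\in\M$, and let $\Xi$ be a $C^1$ local diffeomorphism with $\Xi(0)=p_0$. Suppose that $J(\Xi(y))$ is comparable near $0$ to $\sum_i|y_i|^{2k_i}$, where $\infty\ge k_1\ge\dots\ge k_n\ge1$ and terms with $k_i=\infty$ are omitted. Let $e_1,\dots,e_n$ be obtained from $\partial_1\Xi(0),\dots,\partial_n\Xi(0)$ by the Gram-Schmidt process for $A(p_0)$. Then
\[
\kappa_{\rm loc}(p_0)=\sum_{i=1}^n\Big(1-\frac1{k_i}\Big)|e_i|^2.
\]
If $p_0$ attains the maximum in \eqref{max}, the upper limit in \eqref{formula} is a limit.
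\end{prop}

\begin{proof}
Take $r_i=c_\delta h^{1/(2k_i)}$ with $c_\delta$ small, and normalize the triple $(\Xi,D\Xi(0),r)$. For \emph{all} small $h$ we obtain a $\delta$-box in $\{J\le h\}$ with frame $(e_i)$ and sides comparable to $r_i$. This gives the inequality $\ge$ and, by \eqref{sandwich}, the last assertion.

Conversely, let $(\psi',E',r')$ be a $\delta$-box in $\{J\le h\}$ centered within $\delta$ of $p_0$. Fix $\beta\in(0,\frac12)$ different from all the numbers $1/(2k_j)$, and let $F_\beta$ be the span of the $e_j$ with $1/(2k_j)<\beta$. On the box, the remaining coordinates $y_j$ are $o(h^\beta)$. Looking at the $i$-th axis of the box, we see that $r'_i\ge h^\beta$ forces $\dist(e'_i,F_\beta)=o(1)$, as $h\to0$ and then $\delta\to0$. The $e'_i$ are $A(p_0)$-orthonormal up to $o(1)$, so
\[
\sum_{i:\,r'_i\ge h^\beta}|e'_i|^2\le\sum_{j:\,1/(2k_j)<\beta}|e_j|^2+o(1).
\]
Integrate in $\beta$, using
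\[
\log(1+r^2/h)=2|\log h|\int_0^{1/2}\mathbf 1_{\{r\ge h^\beta\}}\dd\beta+\OO(1)\qquad(0\le r\le1).
\]
This gives the inequality $\le$.
\end{proof}

For example, suppose that $\ker D^2J(p_0)=\R e$ and that $J$ has type $A_{2k-1}$, that is, $J=y_1^{2k}+y_2^2+\dots+y_n^2$ in suitable coordinates. Then
\[
\kappa_{\rm loc}(p_0)=\Big(1-\frac1k\Big)\frac{|e|^2}{A(p_0)e\cdot e}.
\]
Generic shock formation is the case $k=2$. If instead $\M$ is a manifold and $D^2J$ is nondegenerate transversally to it, then $\kappa_{\rm loc}(p_0)=\sum|e_i|^2$, where the sum runs over an $A(p_0)$-orthonormal basis of $T_{p_0}\M$.\\

We finally consider the adjoint problem of \cite{Eva10,CG25},
\[
\partial_t\rho_\eps-\eps\Delta\rho_\eps-\mathrm{div}\big(D_pH(x,t,Du_\eps)\rho_\eps\big)=0,\qquad\rho_\eps(\tau)=\delta_{\bar x}.
\]
Its solution is the law of the optimally controlled diffusion issued from $(\bar x,\tau)$. By \eqref{hess}, an optimal trajectory is determined by its endpoint. The next result therefore describes which trajectories survive in the zero-noise limit.

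\begin{thm}\label{main3}
Assume \eqref{H}. Suppose that the upper limit in \eqref{formula} is a limit, as it is for analytic data. Let $O\subset\T^n$ be an open set containing
\[
\mathcal K=\{X(T;p):\ p\in\M,\ \kappa_{\rm loc}(p)=\kappa(\bar x,\tau)\}.
\]
Then, for small $\eps$ and with $C$ depending also on $O$ and $(\bar x,\tau)$,
\[
\int_{\T^n\setminus O}\rho_\eps(x,T)\dd x\le\frac{C}{|\log\eps|}.
\]
\end{thm}

\begin{proof}
The set $\mathcal K$ is compact. Choose a smooth $\chi\ge0$ that is positive on $\mathcal K$ and vanishes outside $O$. Let primes refer to the problem with terminal datum $u_T+\chi$, so that $J'\ge J$.

If $\min J'=0$, then $\kappa'_{\rm loc}\le\kappa_{\rm loc}<\kappa$ at every minimizer of $J'$. Thus $\kappa'<\kappa$ by \eqref{max}. If $\min J'>0$, then $u'_\eps(\bar x,0)$ stays away from zero. In both cases, Theorem \ref{main2} and our hypothesis give $c>0$ such that, for small $\eps$,
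\[
u'_\eps(\bar x,0)-s\ge u_\eps(\bar x,0),\qquad s:=c\,\eps|\log\eps|.
\]

Let $w=\smin_{2\eps/\theta}(u_\eps,u'_\eps-s)$. By Lemma \ref{soft} and the convexity of $H$, the function $v=w-u_\eps\le0$ satisfies
\[
-\partial_tv-\eps\Delta v+D_pH(x,t,Du_\eps)\cdot Dv\le0.
\]
Also $v(\cdot,T)\le-s$ outside $O$. Testing against $\rho_\eps$, we find
\[
-\frac{2\eps}\theta\log2\le v(\bar x,0)\le\int_{\T^n}v(x,T)\rho_\eps(x,T)\dd x\le-s\int_{\T^n\setminus O}\rho_\eps(x,T)\dd x.\qedhere
\]
\end{proof}

\begin{rem}[Collapse of a circle of minimizers]
Take $n=2$, $T=1$, $(\bar x,\tau)=(0,0)$ and $H=\frac12Ap\cdot p$, with $A=\mathrm{diag}(1,a)$. Choose a smooth periodic $u_T$ such that $u_T(y)+\frac12A^{-1}y\cdot y$ equals $(|y|^2-\frac1{16})^2$ near the circle $|y|=\frac14$ and is positive elsewhere in $\R^2$. The endpoints of the optimal trajectories fill this circle.

For $a=1$, the Hopf-Cole formula shows that $\rho_\eps(T)$ tends to the uniform measure on the circle. For $a>1$, Proposition \ref{explicit} gives $\kappa_{\rm loc}=|e|^2/(Ae\cdot e)$, with $e$ tangent to $\M$. This is maximal only where $e$ is horizontal. By Theorem \ref{main3}, $\rho_\eps(T)$ concentrates on the two points $(0,\pm\frac14)$, however close $a$ is to $1$.
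\end{rem}

\begin{rem}[What remains open]
For general $C^\infty$ data we identify the upper limit in \eqref{formula}, but we do not prove that it is a limit. At conjugate points we do not determine the term that follows $\kappa\,\eps|\log\eps|$. Nor do we determine the limiting weights of the selected trajectories when there are several of them.
\end{rem}

\end{document}
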